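\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf A porous medium equation with dominating weighted absorption: an elementary classification of the self-similar solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the classification, due to Iagar and Munteanu, of the bounded self-similar solutions $u(x,t)=t^{-\alpha}f(|x|t^{\beta})$ to
$$
\partial_tu=\Delta u^m-|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
$$
for all $1<p<m$, $\sigma>0$ and $N\geq1$. All bounded profiles have the same tail. Exactly one of them has $f(0)>0$ and $f'(0)=0$, and exactly one has a dead-core. Profiles with $f(\xi)\sim K\xi^{(\sigma+2)/(m-p)}$ as $\xi\to0$ exist for every $K\in(0,K^*)$, where $K^*$ exceeds the coefficient of the stationary solution. The proof works directly with the second order equation of the profiles and needs neither invariant manifolds nor parabolic theory. It also shows that $K^*<\infty$, which had been left open.
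\end{abstract}

\section{Introduction}

The subject of this paper is the absorption-diffusion equation
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m-|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
\end{equation}
with exponents
\begin{equation}\label{range}
1<p<m, \quad \sigma>0, \quad N\geq1.
\end{equation}
Its bounded self-similar solutions were classified by Iagar and Munteanu \cite{IM}. Our aim is to prove their three theorems, in the whole range \eqref{range}, by simpler means.

The balance between the two terms on the right-hand side of Eq.~\eqref{eq1} is decided by the order of $m$ and $p$, and under \eqref{range} the absorption prevails. A broad survey is given in \cite{IM}. We recall only the closest precedents.

$\bullet$ For $\sigma=0$ and $1<p<m$, profiles vanishing like a power at the origin were studied, mainly for $N=1$, by Kamin, Peletier and V\'azquez \cite{KPV} and by McLeod, Peletier and V\'azquez \cite{MPV}. The profile with a dead-core was discovered by Chaves and V\'azquez \cite{CV}, who also consider radial solutions in higher dimensions.

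$\bullet$ For $\sigma>0$ and $p>m$, the self-similar solutions and their role in the large time behavior are described in \cite{IM25,IM26}. Several tails occur in that range, in contrast with \eqref{range}.

\medskip

\noindent\textbf{Main results.} The function $u(x,t)=t^{-\alpha}f(\xi)$, with $\xi=|x|t^{\beta}$ and
$$
\alpha=\frac{\sigma+2}{\sigma(m-1)+2(p-1)}, \quad \beta=\frac{m-p}{\sigma(m-1)+2(p-1)},
$$
solves Eq.~\eqref{eq1} when
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f-\beta\xi f'-\xi^{\sigma}f^p=0.
\end{equation}
By a \emph{profile} we mean a continuous function $f\geq0$, $f\not\equiv0$ on $[0,\infty)$ such that $f^m\in C^1(0,\infty)$ and \eqref{ODE} holds classically at every $\xi>0$ where $f(\xi)>0$. This includes the usual interface condition, namely $(f^m)'=0$ at positive zeros of $f$. Three exponents appear throughout:
$$
a:=\frac{\sigma+2}{m-p}=\frac{\alpha}{\beta}, \quad b:=\frac{\sigma}{p-1}, \quad \gamma:=\frac{2}{m-1}.
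$$
They satisfy
\begin{equation}\label{ident}
(m-1)(a-\gamma)=(p-1)(a+b)=\frac1\beta, \qquad ma>m\gamma>2.
\end{equation}
We assume \eqref{range} from now on. The first theorem concerns the tail and the positive profile.

\begin{theorem}\label{th.pos}
Every bounded profile satisfies
\begin{equation}\label{tail}
\lim_{\xi\to\infty}\xi^{b}f(\xi)=c^*:=(p-1)^{-1/(p-1)}.
\end{equation}
Exactly one profile $f^*$ satisfies $f^*(0)>0$, $(f^*)'(0)=0$ and \eqref{tail}. It is decreasing on $(0,\infty)$.
\end{theorem}

A profile has a \emph{dead-core}, with interface $\xi_0>0$, if it vanishes on $[0,\xi_0]$ and is positive on $(\xi_0,\infty)$. In the next statement the interface is not prescribed, so its uniqueness is part of the claim.

\begin{theorem}\label{th.dc}
Exactly one profile $f_*$ has a dead-core and satisfies \eqref{tail}. It has a single maximum point.
\end{theorem}

The third type of profile imitates, near the origin, the unbounded solution of \eqref{ODE}
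\begin{equation}\label{stat}
S(\xi)=K_0\xi^a, \quad K_0:=[ma(ma+N-2)]^{-1/(m-p)}.
\end{equation}

\begin{theorem}\label{th.zero}
There is $K^*>K_0$ such that, for each $K\in(0,K^*)$, some profile satisfies both \eqref{tail} and
\begin{equation}\label{zero}
\lim_{\xi\to0}\xi^{-a}f(\xi)=K.
\end{equation}
Every profile satisfying \eqref{tail} and \eqref{zero} has a single maximum point.
\end{theorem}

These are Theorems 1.1--1.3 of \cite{IM}. Non-existence for large $K$ is conjectured in the remark that follows them there, and it is a by-product of our proof.

\begin{proposition}\label{prop.finite}
No bounded profile satisfies \eqref{zero} with $K>\max_{\xi>0}\xi^{-a}f_*(\xi)$. In particular, $K^*<\infty$.
\end{proposition}

The proofs in \cite{IM} study a three-dimensional dynamical system, through several center manifold reductions, its critical points at infinity and its invariant planes. They also use the comparison principle, intersection comparison and minimal solutions for Eq.~\eqref{eq1}, and they take the uniqueness of $f^*$ from \cite{IM26}. Here the phase space analysis is replaced by one elementary alternative (Proposition \ref{prop.alt}) and one integral equation, which produce $f^*$ and $f_*$ in the same shooting argument. The uniqueness of $f^*$ is a maximum principle for the pressure. The uniqueness of $f_*$ follows from one formula at a contact point, used twice. The profiles of Theorem \ref{th.zero} are found between two barriers.

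Several ideas come from earlier work. The region $\mathcal R_+$ below, the shooting between two open sets and the inspection of the extrema of $\xi^bf$ appear in \cite{IM}, and our variables are simple combinations of the ones used there. The plan of ordering two dead-core profiles by time translations and then rescaling one of them is also that of \cite{IM}, which takes the first part from \cite{CV} and the second from \cite{YY}. We carry out both parts on \eqref{ODE} itself, by the sliding method (see \cite{BN}). The barrier method goes back to \cite{Na}. No result of these works is assumed. Apart from basic facts on ordinary differential equations, we use only the fixed point theorems of Banach and Schauder.

\section{An alternative formulation. Invariant regions}\label{sec.alt}

It is convenient to put a parameter $\mu\geq0$ in front of the absorption:
\begin{equation}\label{ODEmu}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f-\beta\xi f'-\mu\xi^{\sigma}f^p=0.
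\end{equation}
For $\mu>0$, a function $f$ solves \eqref{ODEmu} if and only if
\begin{equation}\label{resc}
\xi\mapsto\lambda^{\gamma}f(\xi/\lambda), \quad\text{where } \lambda^{\sigma+(p-1)\gamma}=\mu,
\end{equation}
solves \eqref{ODE}. Dots denote derivatives with respect to $s=\ln\xi$. Where $f>0$, we set
$$
y=\frac{\xi f'}{f}, \quad z=\mu\xi^{\sigma}f^{p-1}, \quad \rho=\frac{\xi^2f^{1-m}}{m}, \quad \Phi=\xi^{N-1}(f^m)',
$$
with $\mu=1$ whenever $f$ is a profile. Then \eqref{ODEmu} gives
\begin{equation}\label{syst}
\Phi'=\xi^{N-1}fE, \qquad \dot y=G(y)+\rho E, \qquad \dot z=(p-1)(y+b)z,
\end{equation}
where, with $z_*:=1/(p-1)$,
$$
G(y):=-my^2-(N-2)y, \qquad E:=z+\beta(y-a)=(z-z_*)+\beta(y+b).
$$
The rescaling \eqref{resc} only translates $(y,z)$ in $s$, and \eqref{tail} means $z\to z_*$.

Let $f$ be a positive solution of \eqref{ODEmu} on an interval $(\xi_0,\xi^+)$, continued to the right as far as possible. While $f$ stays away from zero, the equation for $f^m$ grows at most linearly in $f^m$ and $(f^m)'$. Hence
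\begin{equation}\label{cont}
\xi^+<\infty \quad\Longrightarrow\quad \liminf_{\xi\to\xi^+}f=0 \ \text{ and therefore } \ \liminf_{\xi\to\xi^+}y=-\infty.
\end{equation}
We say that $f$ \emph{enters} one of the open regions
$$
\mathcal R_+:=\{y>0,\ z>\alpha\}, \qquad \mathcal R_-:=\{y<-b-N,\ z<z_*\}
$$
if $(y,z)$ belongs to it at some point.

\begin{proposition}\label{prop.alt}
Let $\mu>0$. Both regions are positively invariant, and the following hold.
\begin{itemize}
\item[(a)] If $f$ enters $\mathcal R_+$, it is unbounded. If it does not, then $y$ has at most one zero, and $\dot y<0$ there.
\item[(b)] If $f$ enters $\mathcal R_-$, then $\xi^+<\infty$, and $f\to0$, $\limsup(f^m)'<0$ as $\xi\to\xi^+$.
\item[(c)] If $f$ enters neither region, then $\xi^+=\infty$ and $z\to z_*$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) In $\mathcal R_+$ we have $E>z-\alpha>0$, so $z$ and $\Phi$ increase and the region is positively invariant. Then $\xi^+=\infty$ and $\Phi'\geq\varepsilon\xi^{N-1}$ for some $\varepsilon>0$, so $f\to\infty$. At a zero of $y$ we have $\dot y=\rho(z-\alpha)$ and $\dot z>0$, and also $\ddot y=\rho\dot z>0$ if $z=\alpha$. Thus either $\dot y<0$ there, or $f$ enters $\mathcal R_+$ immediately afterwards.

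(b) In $\mathcal R_-$ we have $\dot z<0$, $E<0$ and $\dot y<G(y)\leq-(m-1)y^2$. So the region is positively invariant and $\xi^+<\infty$. Moreover, $\Phi$ is negative and decreasing, and $f$ decreases to zero by \eqref{cont}.

(c) If $y$ were always positive, we would have $\xi^+=\infty$ and $z\to\infty$, and $f$ would enter $\mathcal R_+$. By (a), $y$ is therefore eventually negative. If $\xi^+<\infty$, then \eqref{cont} gives $z\to0$ and $\liminf y=-\infty$, so $f$ enters $\mathcal R_-$. Thus $\xi^+=\infty$, and $\rho\to\infty$ because $f$ eventually decreases.

At a critical point of $z$ we have $y=-b$, and $\ddot z$ has the sign of $G(-b)+\rho(z-z_*)$. Hence $z\leq z_*+o(1)$ at local maxima and $z\geq z_*-o(1)$ at local minima, as $s\to\infty$. This proves $z\to z_*$, unless $z$ is eventually monotone with a limit $\ell\in[0,\infty]$, $\ell\neq z_*$. We exclude this by taking $\varepsilon>0$ small and $s$ large.

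$\bullet$ If $\ell>z_*$, then $E\geq\beta\varepsilon$, and so $\dot y\geq1$, whenever $-b-\varepsilon\leq y\leq0$. As $y$ remains negative, we must have $y<-b-\varepsilon$ for all large $s$. Then $z\to0$, a contradiction.

$\bullet$ If $\ell<z_*$, then $E\leq-\beta\varepsilon$, and so $\dot y\leq-1$, whenever $y\leq-b+\varepsilon$, since $G$ is bounded above. As $f$ avoids $\mathcal R_-$, we must have $y>-b+\varepsilon$ for all large $s$. Then $z\to\infty$, a contradiction.
\end{proof}

\begin{corollary}\label{cor}
The positivity set in $(0,\infty)$ of a bounded profile $f$ is a half-line $(\xi_0,\infty)$, on which $f'$ has at most one zero. Moreover, \eqref{tail} holds.
\end{corollary}

\begin{proof}
On any component of its positivity set, $f$ avoids $\mathcal R_+$ by boundedness and $\mathcal R_-$ by the interface condition. So (a) and (c) apply, and in particular the component is unbounded.
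\end{proof}

Conversely, a profile satisfying \eqref{tail} is bounded. Corollary \ref{cor} therefore proves the first assertion of Theorem \ref{th.pos} and the assertions on maximum points in Theorems \ref{th.dc} and \ref{th.zero}.

\section{Preparatory results: an integral equation for the pressure}

Let $v=\frac{m}{m-1}f^{m-1}$, so that $(f^m)'=fv'$. Equation \eqref{ODEmu} can be written as
\begin{equation}\label{div}
\big[\xi^{N-1}f\,(v'-\beta\xi)\big]'=\xi^{N-1}f\,(z-\alpha-N\beta).
\end{equation}
If the bracket vanishes at $\xi_0$, this is equivalent to
\begin{equation}\label{int}
v'(\xi)=\beta\xi+\int_{\xi_0}^{\xi}\Big(\frac{\eta}{\xi}\Big)^{N-1}\Big(\frac{v(\eta)}{v(\xi)}\Big)^{1/(m-1)}\big(z(\eta)-\alpha-N\beta\big)\,d\eta.
\end{equation}
We treat the positive and the dead-core initial conditions together:
$$
\text{(P)}\quad \xi_0=0,\ v(0)=1; \qquad\qquad \text{(D)}\quad \xi_0=1,\ v(1)=0.
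$$
In both cases, if $\delta\leq1/\beta$ and $v'\geq\beta\xi_0-\beta/2$ on $[\xi_0,\xi_0+\delta]$, then
\begin{equation}\label{apriori}
v(\xi)\geq\frac\beta2(\xi-\xi_0), \quad v(\eta)\leq2v(\xi) \qquad\text{for } \xi_0\leq\eta\leq\xi\leq\xi_0+\delta.
\end{equation}
Indeed, $v'\geq\beta/2$ in case (D), while in case (P) we have $v\geq1/2$ and $v(\eta)\leq v(\xi)+1/2$.

\begin{lemma}\label{lem.loc}
Let $\mu\geq0$. In each of the cases (P) and (D), equation \eqref{int} has a unique local solution $v$ which is $C^1$ up to $\xi_0$ with $v'(\xi_0)=\beta\xi_0$. It depends continuously on $\mu$ in the $C^1$ norm.
\end{lemma}

\begin{proof}
Regard the right-hand side of \eqref{int} as a map of $q=v'$ on the ball $\|q-\beta\xi_0\|_\infty\leq\beta/2$ of $C[\xi_0,\xi_0+\delta]$. By \eqref{apriori}, any two elements of the ball satisfy
$$
|\ln v_1-\ln v_2|\leq\frac2\beta\|q_1-q_2\|_\infty \quad\text{on } (\xi_0,\xi_0+\delta].
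$$
Since $v(\eta)/v(\xi)$ and $v(\eta)$ are bounded above, their positive powers are bounded and Lipschitz in $q$. So is the integrand, uniformly for bounded $\mu$. For all small $\delta$ the map is thus a contraction of the ball into itself, and it is continuous in $\mu$.
\end{proof}

We denote by $f(\cdot;\mu)$ the corresponding solution of \eqref{ODEmu}, continued up to $\xi^+$. In case (P), \eqref{int} gives $v'(\xi)/\xi\to-\alpha/N$ as $\xi\to0$. By Proposition \ref{prop.alt}(a), for $\mu>0$,
\begin{equation}\label{decr}
\text{in case (P), either $f(\cdot;\mu)$ enters $\mathcal R_+$, or $f'(\cdot;\mu)<0$ on $(0,\xi^+)$.}
\end{equation}
A bounded dead-core profile satisfies \eqref{int} from its interface $\xi_0$, and it increases near $\xi_0$ by Corollary \ref{cor}. The integrand is then bounded near $\xi_0$, whence
\begin{equation}\label{interf}
v'(\xi)\to\beta\xi_0 \quad\text{and}\quad y\to+\infty \qquad\text{as } \xi\downarrow\xi_0.
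\end{equation}
Lemma \ref{lem.loc} and the rescaling \eqref{resc} now show that \emph{a bounded dead-core profile is determined by its interface}. Likewise, a bounded profile with $f(0)>0$ and $f'(0)=0$ is determined by $f(0)$, and it is decreasing by \eqref{decr}.

\section{Proof of Theorems \ref{th.pos} and \ref{th.dc}: existence}

\begin{proof}[Proof of existence]
Fix either (P) or (D), and let
$$
\mathcal A_\pm:=\{\mu\geq0: f(\cdot;\mu)\text{ enters }\mathcal R_\pm\}.
$$
These sets are open in $[0,\infty)$ by continuous dependence. They are disjoint, by Proposition \ref{prop.alt} and because $0\notin\mathcal A_+$. We show that $0\in\mathcal A_-$ and $\mathcal A_+\neq\emptyset$. By connectedness some $\mu>0$ then lies in neither set, and Proposition \ref{prop.alt}(c), after the rescaling \eqref{resc}, gives $f^*$ in case (P) and $f_*$ in case (D).

\step{Step 1. The set $\mathcal A_-$ contains $\mu=0$.} Suppose not. As $z\equiv0$, we have $y\geq-b-N$, so $\xi^+=\infty$ by \eqref{cont}. From \eqref{int} we get $v'\leq\beta\xi$, hence $f=O(\xi^\gamma)$. Fix $k\in(\gamma,a)$. Then $y<k$ at some point, and this persists because both $G$ and $E$ are negative at $y=k$. From that point on, $E\leq-\beta(a-k)$ and $\Phi$ decreases. Thus $f^m=O(\xi)$ and $\rho\to\infty$. Now \eqref{syst} gives $\dot y\to-\infty$, contradicting $y\geq-b-N$.

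\step{Step 2. The set $\mathcal A_+$ contains all large $\mu$.} As long as $\xi\leq\xi_0+1/\beta$ and $v'\geq\beta\xi_0-\beta/2$, we deduce from \eqref{int}, \eqref{apriori} and $z\geq0$ that
$$
v'(\xi)\geq\beta\xi_0-2^{1/(m-1)}(\alpha+N\beta)(\xi-\xi_0).
$$
So there is $\delta\in(0,1/\beta]$, independent of $\mu$, such that the solution exists and satisfies $v'\geq\beta\xi_0-\beta/2$ on $[\xi_0,\xi_0+\delta]$. In case (D), at $\xi=1+\delta$ we have $y>0$ and $v\geq\beta\delta/2$, so $z>\alpha$ there for large $\mu$. In case (P), if $\mu\notin\mathcal A_+$, then $1/2\leq v\leq1$ on $[0,\delta]$ and $v'(\delta)<0$, by \eqref{decr}. But then \eqref{int} gives $v'(\delta)\geq c\mu-C$ with $c,C>0$ independent of $\mu$, so $\mu<C/c$.
\end{proof}

\section{Proof of Theorems \ref{th.pos} and \ref{th.dc}: uniqueness}\label{sec.uniq}

\begin{proof}[Proof of Theorem \ref{th.pos}: uniqueness]
In terms of the pressure, \eqref{ODE} reads
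$$
v''+\frac{N-1}{\xi}v'=\xi^\sigma\Big(\frac{m-1}{m}v\Big)^{(p-1)/(m-1)}-\alpha+\frac{v'(\beta\xi-v')}{(m-1)v},
$$
and the right-hand side is non-decreasing in $v$ when $v'\leq0$. Let $v_1$, $v_2$ be the pressures of two different profiles as in the statement. Both are positive and decreasing, and we may assume that $V=v_1-v_2$ has $V(0)>0$. Subtracting the equations gives
$$
V''+\frac{N-1}{\xi}V'=c_1V'+c_0V,
$$
with $c_0$, $c_1$ continuous on $[0,\infty)$ and $c_0\geq0$. The function $\xi^{N-1}V'\exp(-\int_0^\xi c_1)$ vanishes at the origin and is non-decreasing as long as $V>0$. Hence $V\geq V(0)$ everywhere, whereas $V\to0$ by \eqref{tail}.
\end{proof}

For the dead-core, we compare a profile $f$ with the rescalings
$$
g_\lambda(\xi):=\lambda^{-k}g(\lambda\xi), \quad \lambda>0,
$$
of another profile $g$, the exponent $k>0$ being at our disposal. For $g_\lambda$, the equation $\dot y=G(y)+\rho z+\beta\rho(y-a)$ holds with its last two terms multiplied by $\lambda^{(m-p)(a-k)}$ and $\lambda^{(m-1)(\gamma-k)}$, respectively. Put $D:=\ln(g_\lambda/f)$. Near a \emph{contact point}, that is, a point where $f>0$ and $D=\dot D=0$, subtraction gives
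\begin{equation}\label{contact}
\ddot D=\rho\Big[\big(\lambda^{(m-p)(a-k)}-1\big)z+\beta\big(\lambda^{(m-1)(\gamma-k)}-1\big)(y-a)\Big]+O(|D|+|\dot D|),
\end{equation}
where $\rho$, $y$, $z$ refer to $f$. Also, if $f$ and $g$ are bounded dead-core profiles and $g_\lambda$ has the same interface $\xi_0$ as $f$, then \eqref{interf} gives
\begin{equation}\label{ratio}
g_\lambda(\xi)/f(\xi)\to\lambda^{\gamma-k} \quad\text{as } \xi\downarrow\xi_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.dc}: uniqueness]
Let $f$ and $g$ be dead-core profiles satisfying \eqref{tail}, with interfaces $\xi_0=e^{s_0}$ and $\tilde\xi_0=e^{\tilde s_0}$. Regard $w=\xi^{-a}f$ and $\tilde w=\xi^{-a}g$ as functions of $s\in\real$. Both are equivalent to $c^*e^{-(a+b)s}$ as $s\to\infty$, so they attain their maxima. We label the profiles so that
$$
\max\tilde w\leq\max w=w(\bar s).
$$
In Steps 1 and 2 we take $k=a$, so that $\xi^{-a}g_\lambda=\tilde w(s+\ln\lambda)$, and prove that $g\leq f$.

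\step{Step 1. If $g\leq f$ fails, sliding produces a contact point.} Suppose that $\tilde w(s')>w(s')$. Then $s'\neq\bar s$. Let $\kappa=\pm1$ be the sign of $s'-\bar s$, let $I=\{s:\kappa(s-\bar s)\geq0\}$, and set
$$
h^*:=\sup\{h\geq0:\ \tilde w(s+\kappa h)>w(s)\text{ for some }s\in I\}>0.
$$
Choose $h_n\to h^*$ and $s_n\in I$ with $\tilde w(s_n+\kappa h_n)>w(s_n)$. Both sequences are bounded:

$\bullet$ if $\kappa=-1$, this follows from $\tilde s_0<s_n-h_n\leq s_n\leq\bar s$;

$\bullet$ if $\kappa=1$, then $\tilde w(s+h)/w(s)\leq Ce^{-(a+b)h}$ on $I$, which bounds $h_n$. Along a subsequence with $s_n\to\infty$ this ratio would tend to $e^{-(a+b)h^*}<1$, which is impossible.

So $h^*<\infty$, and we may assume that $s_n\to s_*\in I$. Then
\begin{equation}\label{slide}
\tilde w(s+\kappa h)\leq w(s) \quad\text{for } s\in I,\ h\geq h^*, \quad\text{with equality at } (s,h)=(s_*,h^*).
\end{equation}
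Put $\lambda=e^{\kappa h^*}$. If $w(s_*)=0$, then $\kappa=-1$ and $\tilde s_0+h^*\leq s_*\leq s_0$, while \eqref{slide} gives $\tilde s_0+h^*\geq s_0$. So $g_\lambda$ and $f$ have the same interface, and the limit in \eqref{ratio} is $\lambda^{\gamma-a}>1$, contradicting \eqref{slide}. Hence $w(s_*)>0$. Moreover, $\dot D(s_*)=0$. This is clear if $s_*\neq\bar s$, and if $s_*=\bar s$ then $w$ and $\tilde w(\cdot+\kappa h^*)$ both attain their maximum there. Thus $s_*$ is a contact point, and $D\leq0$ near $s_*$ in $I$.

\step{Step 2. This contact is impossible.} By \eqref{ident}, formula \eqref{contact} reduces to
$$
\ddot D=\beta\rho\,(\lambda^{-1/\beta}-1)(y-a)+O(|D|+|\dot D|), \qquad\text{where } \kappa(\lambda^{-1/\beta}-1)<0.
$$
Since $\dot w=(y-a)w$, differentiating \eqref{slide} in $h$ gives $\kappa(y-a)\leq0$ at $s_*$. If $y(s_*)\neq a$, then $\ddot D(s_*)>0$, a contradiction. If $y(s_*)=a$, then
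$$
\ddot D=0, \qquad \dddot D=\beta\rho\,(\lambda^{-1/\beta}-1)\,\dot y \qquad\text{at } s_*.
$$
Here $\dot y=G(a)+w^{p-m}/m$ is not zero. Otherwise $w(s_*)=K_0$, and $f$ would have the same Cauchy data as the unbounded solution \eqref{stat}. So $D$ changes sign at $s_*$, which forces $s_*=\bar s$. At this maximum of $w$ we have $\dot y<0$. Thus $\kappa\dddot D(\bar s)>0$, and $D>0$ at nearby points of $I$, again a contradiction. We conclude that $g\leq f$.

\step{Step 3. Ordered profiles coincide.} Suppose that $g\not\equiv f$. Then $g<f$ on $(\xi_0,\infty)$ by uniqueness for the Cauchy problem, and $\tilde\xi_0>\xi_0$ because the interface determines the profile. Fix $R>\tilde\xi_0$ such that $g$ decreases on $[R,\infty)$. By \eqref{interf}, the function $(a-y)_+/z$ is bounded on $(\xi_0,R]$. We can therefore take $k\in(0,\gamma)$ so close to $\gamma$ that
\begin{equation}\label{theta}
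\theta:=\frac{(m-1)(\gamma-k)}{(m-p)(a-k)}\in(0,1), \qquad \theta\beta(a-y)_+<z \quad\text{on } (\xi_0,R].
\end{equation}
The closed set $\{\lambda\geq1:g_\lambda\leq f\}$ contains $1$. It is bounded above by $\tilde\xi_0/\xi_0$, by comparison of the supports, and it does not contain this value, by \eqref{ratio} and $k<\gamma$. Let $\lambda$ be its largest element. The support of $g_\lambda$ stays away from $\xi_0$, and $g_{\lambda'}\leq g<f$ on $[R,\infty)$ for every $\lambda'\geq1$. By maximality of $\lambda$ there is thus a contact point in $(\xi_0,R)$. At this point $\ddot D\leq0$, and $\lambda>1$ since $g<f$.

Let $M=\lambda^{(m-p)(a-k)}>1$. As $0<M^\theta-1\leq\theta(M-1)$, we infer from \eqref{contact} and \eqref{theta} that at the same point
$$
\ddot D\geq\rho\,(M-1)\big[z-\theta\beta(a-y)_+\big]>0.
$$
This contradiction shows that $g=f$.
\end{proof}

\section{Proof of Theorem \ref{th.zero} and Proposition \ref{prop.finite}}

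Set $W=(\xi^{-a}f)^m$ and $t=e^{s/\beta}$. By \eqref{ident}, equation \eqref{ODE} for positive $f$ becomes
\begin{equation}\label{eqW}
\mathcal NW:=\ddot W+(2ma+N-2)\dot W+H(W)-\frac{d}{dt}W^{1/m}=0, \qquad H(W):=K_0^{p-m}W-W^{p/m}.
\end{equation}
Note that $H(W)$ has the sign of $W-K_0^m$, and that $\mathcal NW=\ddot W+Q(s,W)\dot W+H(W)$ with $Q$ smooth for $W>0$. We need the following case of the classical theorem on lower and upper solutions \cite{Na,DH}, and we recall its standard proof.

\begin{lemma}\label{lem.bar}
Let $0<W_-\leq W_+$ on $\real$. Assume that $W_-$ is $C^2$ with $\mathcal NW_-\geq0$. Assume that $W_+$ is continuous and piecewise $C^2$, with $\mathcal NW_+\leq0$ on each piece, and that $\dot W_+$ has no upward jumps. Then \eqref{eqW} has a solution on $\real$ with $W_-\leq W\leq W_+$.
\end{lemma}

\begin{proof}
For $V\in C[-n,n]$, let $\hat V=\max\{W_-,\min\{V,W_+\}\}$ and solve the linear problem
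$$
\ddot W+Q(s,\hat V)\dot W-W=-H(\hat V)-\hat V, \qquad W(\pm n)=W_-(\pm n).
$$
The map $V\mapsto W$ is continuous and its range is bounded in $C^2$, so it has a fixed point $W$ by Schauder's theorem. A positive maximum of $W-W_+$ cannot occur at an endpoint or at a downward jump of $\dot W_+$. At any other point it would give $\ddot W-\ddot W_+\geq W-W_+>0$ for the one-sided derivatives, which is impossible. So $W\leq W_+$, similarly $W\geq W_-$, and $W$ solves \eqref{eqW}. On compact sets $W$ is bounded and $|\ddot W|\leq C(1+|\dot W|)$, uniformly in $n$. Hence a subsequence converges to a solution as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.zero}]
We construct two barriers which tend to $K^m$ as $t\to0$.

\step{Step 1. The upper barrier.} The solution $W^*=(\xi^{-a}f^*)^m$ of \eqref{eqW} decreases from $+\infty$ to $0$. Fix $t_1$ at which $W^*<K_0^m$. If $K\leq K_0$, let $U\equiv K^m$, so that $\mathcal NU\leq0$. If $K^m=K_0^m+\varepsilon$ with $0<\varepsilon\leq1$, let
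$$
U=K^m+\varepsilon t/\tau \quad\text{for } 0<t\leq\tau.
$$
Then $K_0^m\leq U\leq K_0^m+2\varepsilon$, and so $\mathcal NU\leq C\varepsilon-c\varepsilon/\tau$ with $c,C>0$ independent of $\varepsilon$ and $\tau$. Fix $\tau<\min\{c/C,t_1\}$, and continue $U$ beyond $t=\tau$ as the solution of \eqref{eqW} with the same Cauchy data. As $\varepsilon\to0$, these data tend to those of the constant solution $K_0^m$. So for all small $\varepsilon$, the function $U$ exists and is positive up to $t_1$, and $U>W^*$ at $t_1$.

We have found $K^*>K_0$ such that, for every $K\in(0,K^*)$, the function $U$ starts below $W^*$ and meets it at a first point. Let $W_+$ equal $U$ before this point and $W^*$ after it. Then $W_+$ is an upper barrier as in Lemma \ref{lem.bar}, and $W_+\leq W^*$.

\step{Step 2. The lower barrier.} Let $W_-=K^m(1+\Lambda t)^{-m/(p-1)}$ with $\Lambda>0$. We have $|\dot W_-|+|\ddot W_-|\leq CW_-\leq CK^{m-p}W_-^{p/m}$. Therefore, with constants independent of $\Lambda$,
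$$
\mathcal NW_-\geq\Big(\frac{\Lambda K^{1-p}}{p-1}-C'K^{m-p}-1\Big)W_-^{p/m},
$$
which is positive for large $\Lambda$. On some interval $0<t\leq t_0$ we have $W_+\geq K^m\geq W_-$. For $t\geq t_0$, \eqref{tail} and \eqref{ident} give $W_+\geq c\,t^{-m/(p-1)}$ with $c>0$. Thus $W_-\leq W_+$ everywhere if $\Lambda$ is large.

\step{Step 3. Conclusion.} Let $W$ be given by Lemma \ref{lem.bar}. Then $f=\xi^aW^{1/m}$ is a profile satisfying \eqref{zero}. It is bounded, since $f\leq f^*$, and Corollary \ref{cor} gives the remaining assertions. We add that there is no flux at the origin: $\Phi$ has a limit there by \eqref{div}, and this limit is zero because $f^m=o(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.finite}]
Suppose that $f$ is such a profile, let $g=f_*$, and keep the notation of Section \ref{sec.uniq}. By Corollary \ref{cor}, $f$ is positive on $(0,\infty)$ and satisfies \eqref{tail}. This time choose $\bar s$ such that $w>\max\tilde w$ on $(-\infty,\bar s]$. Steps 1 and 2 of that section apply, with $\kappa=1$ and $s_*\neq\bar s$ automatically. They give $g\leq f$, and hence $g<f$ on $(0,\infty)$.

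Now take $k=\gamma$ and fix $R>\tilde\xi_0$ such that $g$ decreases on $[R,\infty)$. For large $\lambda$, the value $g_\lambda(R/\lambda)=\lambda^{-\gamma}g(R)$ exceeds $f(R/\lambda)=O(\lambda^{-a})$. So there is a largest $\lambda\geq1$ with $g_\lambda\leq f$. As in Step 3 of Section \ref{sec.uniq}, we get $\lambda>1$ and a contact point in $(0,R)$ where $\ddot D\leq0$. But \eqref{contact} gives $\ddot D=\rho z(\lambda^{(m-p)(a-\gamma)}-1)>0$ there, a contradiction.
\end{proof}

\end{document}
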